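# Ultimate limits of quantum decoherence control by dark states of the environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probe qubits that interact with an environment can leave it in a dark state, which no longer dephases a qubit stored afterwards. This effect has been demonstrated conditionally for a static single-qubit environment. Here we determine how far it extends to environments with their own dynamics and infinitely many modes. We construct a protocol without postselection and prove that, for every stationary Gaussian environment of finite noise power and every number $N$ of probes, its error is optimal up to a universal factor among all adaptive and entangled strategies. For $N\to\infty$ we find the optimum exactly and reach it with unentangled probes. With unlimited probing time, a dark state can be approached deterministically if and only if the Paley–Wiener integral of the noise spectrum diverges. One reused qubit suffices for any discrete spectrum, whereas for Ohmic baths the error falls as a power of $N$ with an explicit exponent. We also find the exact limit of heralded protocols and bound their success probability.

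## Introduction

Dephasing limits the storage of quantum information in quantum dots, trapped ions and superconducting circuits. Error correction, decoherence-free subspaces and dynamical decoupling all counter it by acting on the qubits that carry the information [1]. Alternatively, one can act before the information arrives and prepare the environment in a state in which it is harmless [2]. When the environment is not directly accessible, this must be done through the same coupling that causes the decoherence.

Roszak, Filip and Novotný proposed to do so by measuring probe qubits [3]. They obtained asymptotically complete, postselected suppression for one oscillator of zero frequency, and a modest gain from a single measurement for a phonon continuum. Stárek *et al.* demonstrated the idea with a single-qubit environment and a controlled-phase coupling of strength $\varphi$ [4]. Their protocol heralds the dark state with probability $p_{0,\mathrm E}\sin^2(\varphi/2)$, where $p_{0,\mathrm E}$ is its initial population, and it extends to other static couplings. Related schemes narrow or purify spin baths [5–8]. Once the environment has its own dynamics, the probes also disturb the variable that they are meant to fix, and probing can even reduce the average coherence [9].

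For classical noise, prediction from earlier measurements has been demonstrated [10], and spectator qubits can monitor the noise during the storage itself [11]. Quantum limits on tracking a classical waveform are also known [12–14], but they do not cover a bath that remains entangled with the probes. To our knowledge, neither the optimal coherence nor a criterion for reaching a dark state has been established for such a bath.

In the present paper, we solve both problems for Gaussian environments, which include the spin-boson dephasing model at any temperature and coupling strength. The protocol also applies to the non-Gaussian static environments of Ref. [4]. All results are theoretical.

## Results and discussion

### Theory

A signal qubit S is stored during the interval $[0,\tau]$. In the interaction picture, with $\hbar=1$, it couples to the environment by

$$H(t)=|1\rangle\langle1|_{\mathrm S}\otimes B(t).\tag{1}$$

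We assume that the commutator $[B(t),B(s)]$ is a number, so that the Weyl relations hold, and that

$$\langle B(t)B(s)\rangle=\int e^{-i\omega(t-s)}\,d\mu(\omega)\tag{2}$$

with a known finite measure $\mu$. This covers linearly coupled bosonic baths, classical noise and static environments. The controlled-phase gate of Ref. [4] corresponds to $B=-(\varphi/\tau)|1\rangle\langle1|_{\mathrm E}$. We call the environment Gaussian if its state is also Gaussian with zero mean. The symmetrization of $\mu$ under $\omega\to-\omega$ is denoted by $\bar\mu$, and its absolutely continuous part by $S(\omega)\,d\omega/2\pi$.

For a real step function $h$ of bounded support, we write $B[h]=\int h(t)B(t)\,dt$ and $\hat h(\omega)=\int h(t)e^{i\omega t}dt$. Up to a known phase, the storage multiplies the off-diagonal element of the signal state by

$$q=\mathrm{Tr}[\rho_{\mathrm E}W],\qquad W=e^{-i\Phi},\qquad \Phi=\int_0^\tau B(t)\,dt .$$

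We call $\rho_{\mathrm E}$ dark if $|q|=1$. As in Refs. [3,9], the phase of $q$ is not counted as decoherence, since a known single-qubit rotation removes it.

During $[-T,0]$, the environment interacts with $N$ probe qubits, each coupled by Eq. (1). We allow any finite sequence of instantaneous operations on the probes and on a finite noiseless register, both initially uncorrelated with the environment. This includes entangled inputs, adaptive measurements and resets, so $N$ counts only the probes coupled at the same time. By $T=\infty$ we mean that any finite duration is allowed. At $t=0$ the probes are reset to $|0\rangle$, which decouples them.

A measurement record $x$ occurs with probability $p_x$ and yields the factor $q_x$. After the phase correction, the signal passes through a dephasing channel with coherence

$$C=\sum_xp_x|q_x|$$

and process fidelity $(1+C)/2$. All measurements can be deferred to a final projective measurement $\{\Pi_x\}$, and then $C=\langle Z\otimes W\rangle$ for a unitary $Z=\sum_xe^{i\theta_x}\Pi_x$. Conversely, measuring any unitary $Z$ on the probes and register gives $C\ge|\langle Z\otimes W\rangle|$. We denote by $C_N$ the supremum of $C$ over all protocols.

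The optimum is governed by a classical prediction problem. Let $f(\omega)=\int_0^\tau e^{i\omega t}dt$. For $h$ supported in $[-T,0]$, the mean square error of $B[h]$ as a predictor of $\Phi$ is

$$\sigma^2(h)=\langle(\Phi-B[h])^2\rangle=\int|f-\hat h|^2\,d\bar\mu .$$

We define

$$\epsilon_N=\inf_h\max\left\{\sigma(h),\frac{\|h\|_\infty}{N}\right\},\qquad \sigma_*=\inf_h\sigma(h).\tag{3}$$

Our main result is that, for every Gaussian environment and all $N\ge1$, $T$ and $\tau$,

$$1-e^{-\epsilon_N^2/2}\;\le\;1-C_N\;\le\;\frac{1+\pi^2}{2}\,\epsilon_N^2,\tag{4}$$

and

$$\lim_{N\to\infty}C_N=e^{-\sigma_*^2/2}.\tag{5}$$

The right inequality in Eq. (4) also holds for non-Gaussian states. Only the symmetrized spectrum enters these formulas. In the limit (5), the quantum back-action of the probes therefore neither harms nor helps the best deterministic protocol.

### Protocol

We fix a predictor $h$ and an integer $m\ge1$ with $m\|h\|_\infty\le N$. A register with $m+2$ levels is prepared in the state $\sum_{j=0}^ma_j|j\rangle$, where

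$$a_j=\sqrt{\frac{2}{m+2}}\,\sin\frac{\pi(j+1)}{m+2},\qquad\sum_{j=0}^{m-1}a_ja_{j+1}=\cos\frac{\pi}{m+2}.$$

This is the sine state known from optimal phase estimation [15]. Conditioned on the level $j$, the probes are flipped so that the number of excited probes follows

$$n_j(t)=j\,h_+(t)+(m-j)\,h_-(t)\in[0,N],$$

where $h_\pm=\max\{\pm h,0\}$. At the end, all probes are returned to $|0\rangle$.

Non-integer values of $n_j$ are realized by fast switching between neighboring integers. As the switching period shrinks, the Fourier transforms converge to $\hat n_j$ pointwise and boundedly, and hence in $L^2(\mu)$. Expectation values of products of Weyl operators are continuous in this norm, so we may work directly in the limit.

Branch $j$ applies $V_j=e^{-iB[n_j]}$ to the environment, up to a known phase. Since $n_{j+1}-n_j=h$, the Weyl relations give

$$V_{j+1}^\dagger WV_j=e^{i\eta_j}e^{-i(\Phi-B[h])}.$$

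The real numbers $\eta_j$ contain the entire back-action. They depend only on the commutator, and we cancel them by a diagonal phase gate on the register. Finally, we measure the cyclic shift $Z=\sum_j|j+1\rangle\langle j|$ of the $m+2$ levels and accept every outcome. The top level is empty, so

$$C\ge\cos\frac{\pi}{m+2}\,\left|\left\langle e^{-i(\Phi-B[h])}\right\rangle\right|.\tag{6}$$

The last factor is at least $1-\sigma^2(h)/2$ in any state, and it equals $e^{-\sigma^2(h)/2}$ in a Gaussian state.

For $\epsilon_N<\epsilon\le1$, we choose $h$ with $\sigma(h)\le\epsilon$ and $\|h\|_\infty\le N\epsilon$, and set $m=\lfloor1/\epsilon\rfloor$. Then $1-C\le(1+\pi^2)\epsilon^2/2$. This proves the right inequality in Eq. (4), which is trivial for $\epsilon_N\ge1$. The left inequality is proved in Methods. Equation (5) follows from it, since $\epsilon_N\ge\sigma_*$, and from Eq. (6) with fixed $h$ and $m\to\infty$.

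For a static environment, the choice $h=1/m$ on $[-m\tau,0]$ has $\sigma(h)=0$. The protocol then reduces to ordinary phase estimation, as used in bath narrowing [5,6], and gives $C\ge\cos[\pi/(m+2)]$ for any coupling strength.

The register is not needed to reach the limit (5). We show in Methods that it suffices to prepare each probe in $|+\rangle=(|0\rangle+|1\rangle)/\sqrt2$, apply a common sequence of $\pi$ pulses, and measure each probe along a fixed tilted axis.

### Results for specific environments

We now take $T=\infty$ and a Gaussian environment. The value of $\sigma_*$ is given by the Kolmogorov–Krein prediction theorem [16]. It states that a stationary process is linearly determined by its past exactly when

$$\int_{-\infty}^{\infty}\frac{\ln S(\omega)}{1+\omega^2}\,d\omega=-\infty .\tag{7}$$

Otherwise, the prediction error at time $t>0$ is $\int_0^tg(t-s)\,dw(s)$, where $dw$ is unit white noise and $g$ is the real causal minimum-phase kernel with $|\hat g|^2=S$. Integration over the storage interval gives

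$$\sigma_*^2=\int_0^\tau\left(\int_0^tg(s)\,ds\right)^2dt .\tag{8}$$

A minimum-phase kernel has no initial delay, so this is positive for every $\tau>0$. Hence *a dark state can be approached deterministically if and only if Eq. (7) holds*.

As an example of the opposite case, noise with correlation $B_0^2e^{-\Gamma|t|}$ has $g(t)=\sqrt{2\Gamma}B_0e^{-\Gamma t}$ and

$$\sigma_*^2=\frac{B_0^2}{\Gamma^2}\left(2\Gamma\tau-3+4e^{-\Gamma\tau}-e^{-2\Gamma\tau}\right).$$

When Eq. (7) holds, the required number of probes depends strongly on the spectrum. The following results are derived in Methods.

If $\bar\mu$ is singular, for instance if it consists of countably many lines, then $C_1=1$. A single qubit, repeatedly pulsed, measured and reset, approaches this value without any register. By contrast, if $S$ is bounded away from zero on some interval, then $1-C_N\ge c/N^2$ with $c>0$, however long the probing lasts.

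A thermal bosonic bath at inverse temperature $\beta$ has $S(\omega)\propto J(|\omega|)\coth(\beta|\omega|/2)$. For the standard spectral density $J(\omega)\propto\omega^se^{-\omega/\omega_c}$ with $s>0$, we obtain

$$1-C_N=N^{-2\gamma+o(1)},\qquad\gamma=\frac2\pi\arcsin e^{-\pi\omega_c\tau}.\tag{9}$$

The exponent does not depend on the temperature, the coupling strength or $s$. For a continuum with a Gaussian or sharp cutoff, such as the phonon bath of Ref. [3], we find $1-C_N=N^{-2+o(1)}$ for every fixed $\tau$.

Reference [3] focused on the long-time regime of a super-Ohmic continuum, where the unprotected coherence saturates at a plateau $D>0$. For each fixed protocol we let $\tau\to\infty$, and then optimize over protocols and $N$. The result is

$$D_{\mathrm{opt}}=\sqrt D .\tag{10}$$

This value is approached deterministically and cannot be exceeded by postselection. For $D=0.47$, the single measurement of Ref. [3] raises the plateau by about $0.02$ on average, while the optimum is $0.69$.

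### Role of postselection

The protocols of Refs. [3,4] can discard unfavorable outcomes. For a Gaussian environment and any $N\ge1$ and $T>0$, the best coherence of a heralded outcome is exactly

$$\sup|q_x|=e^{-\sigma_c^2/2},\qquad\sigma_c^2=\inf_{h\ \mathrm{complex}}\int|f-\hat h|^2\,d\mu .\tag{11}$$

Here $h$ is again supported in $[-T,0]$, but it may be complex, and the spectrum is not symmetrized.

For classical noise, $\mu$ is symmetric and the imaginary part of $h$ only adds to the error. Thus $\sigma_c=\sigma_*$, and heralding cannot surpass Eq. (5). For a quantum bath in equilibrium at any finite or zero temperature, $\sigma_c=0$. Such a bath can be heralded arbitrarily close to a dark state even if Eq. (7) fails. The mechanism is the Reeh–Schlieder property [17], whose use for remote state preparation was described in Ref. [18].

This advantage is costly. If the accepted outcomes have total probability $p$ and conditional mean coherence $C$, then

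$$\frac1{C^2}-1\ge\frac{\epsilon_N^2}{2\ln2+8\ln(1/p)}.\tag{12}$$

Reducing the error by a large factor below the deterministic optimum therefore requires a success probability that is exponentially small in that factor.

## Conclusions and outlook

In summary, we have extended decoherence control by dark states to dynamical environments with infinitely many modes and determined its limits in the Gaussian case. The optimal deterministic error is fixed by the symmetrized spectrum, up to a universal factor for finite $N$ and exactly for $N\to\infty$. Equations (4), (5), (11) and (12) use no special property of $f$. They remain valid when the signal undergoes a fixed sequence of $\pi$ pulses, with $f$ replaced by the Fourier transform of its switching function.

The analysis assumes ideal pulses, a known spectrum, and probes that couple to the same operator as the signal. The bounds concern preparation of the environment, and do not restrict schemes that encode the signal or monitor the noise during storage. Spin baths whose commutator $[B(t),B(s)]$ is a nontrivial operator remain open. The single-qubit protocol for line spectra appears the most suitable for a test with trapped ions or mechanical oscillators.

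## Methods

### Upper bound on the coherence

For a Gaussian environment, $\mu$ determines all expectation values that we need. We may thus evaluate them in the vacuum $\Omega$ of the Fock space over $L^2(\mu)$, with

$$B[h]=\phi(\hat h),\qquad\Phi=\phi(f),\qquad\phi(w)=a(w)+a^\dagger(w).$$

Here $\langle\phi(w)\phi(w')\rangle=\langle w,w'\rangle=\int\bar ww'\,d\mu$. For $v\in L^2(\mu)$, we define

$$b(t)=\mathrm{Re}\int e^{-i\omega t}v\,d\mu,\qquad\Delta=\int_0^\tau b\,dt,\qquad L=N\int_{-T}^0|b|\,dt,\qquad R=\|v\|+L .$$

Let $0<\epsilon<\epsilon_N$. By Eq. (3), the vector $f$ has distance at least $\epsilon_N-\epsilon$ from the convex set $\{w+\hat h:\|w\|\le\epsilon,\ \|h\|_\infty\le N\epsilon\}$. Some functional $\mathrm{Re}\langle\cdot,v\rangle$ therefore separates them strictly. Its value at $f$ is $\Delta$, and its supremum over the set is $\epsilon R$. Hence there is a $v$ with

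$$0<R<\infty,\qquad\Delta>\epsilon R .\tag{13}$$

The operator $K=\phi(iv)/2$ has vacuum variance $\|v\|^2/4$ and satisfies $[B(t),K]=ib(t)$. Consequently,

$$e^{zK}e^{-iB[n]}=e^{-z\int nb\,dt}\,e^{-iB[n]}e^{zK},\qquad e^{K}W=e^{-\Delta}We^{K}.\tag{14}$$

Consider any protocol, purified to a unitary $U$, with final state $\Psi=U|0\rangle\Omega$. Let $J_z$ be the number of excited probes minus $N/2$. Inserting the eigenprojectors of $J_z$ between successive operations shows that $\Psi$ is a finite combination of coherent states, so Eq. (14) applies to it.

Let $b_l$ be the integral of $b$ over the $l$-th interval between operations. We define $U(z)$ by inserting the factor $e^{-zb_lJ_z}$ into each interval of $U$. By Eq. (14),

$$\|e^K\Psi\|\,\|e^{-K}\Psi\|=e^{\|v\|^2/2}\,\|U(1)\xi_+\|\,\|U(-1)\xi_-\|,$$

because the scalar factors $\exp(\mp N\sum_lb_l/2)$ cancel. Here $\xi_\pm=e^{-\|v\|^2/4}e^{\pm K}|0\rangle\Omega$ are unit vectors with overlap $e^{-\|v\|^2/2}$.

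We now separate even and odd parts, in analogy with Boas's inequality for functions of exponential type [19]. The $k$-th Taylor coefficient of $U(z)$ has norm at most $(L/2)^k/k!$. Hence $U(\pm1)=U_e\pm U_o$ with $\|U_e\|\le\cosh(L/2)$ and $\|U_o\|\le\sinh(L/2)$. Similarly, $\xi_\pm=\xi_e\pm\xi_o$ with

$$\|\xi_e\|^2+\|\xi_o\|^2=1,\qquad2\|\xi_e\|\|\xi_o\|=\sqrt{1-e^{-\|v\|^2}}\le\|v\| .$$

Bounding the product by the mean of the squares and using the parallelogram law, we get

$$\begin{aligned}\|U(1)\xi_+\|\,\|U(-1)\xi_-\|&\le\|U_e\xi_e+U_o\xi_o\|^2+\|U_e\xi_o+U_o\xi_e\|^2\\&\le\cosh L+\|v\|\sinh L\le e^{L^2/2+\|v\|L}.\end{aligned}$$

The last step uses $\cosh L\le e^{L^2/2}$ and $\tanh L\le L$. Replacing $v$ by $yv$ gives, for all real $y$,

$$\|e^{yK}\Psi\|\,\|e^{-yK}\Psi\|\le e^{y^2R^2/2}.\tag{15}$$

Since $Z$ commutes with $K$, Eqs. (14) and (15) imply

$$C=e^{-y\Delta}\,\langle e^{-yK}\Psi|Z\otimes W|e^{yK}\Psi\rangle\le e^{-y\Delta+y^2R^2/2}.$$

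The choice $y=\Delta/R^2$ yields $C\le e^{-\epsilon^2/2}$. Letting $\epsilon\to\epsilon_N$ completes the proof of Eq. (4).

### Unentangled probes

The probes start in $|+\rangle^{\otimes N}$ and interact during an interval that contains the support of $h$. Collective $\pi$ pulses turn the coupling into $[N/2+r(t)J_z]B(t)$ with $r(t)=\pm1$. Fast switching realizes $r=\lambda h$ whenever $\lambda\|h\|_\infty\le1$.

The term $N/2$ produces a Weyl operator common to all branches, which only changes the phase of $W$. It also produces a known phase linear in $J_z$, which we undo by single-qubit rotations. The remaining evolution is

$$U=e^{ic_2P^2}e^{-iPB[h]},\qquad P=\lambda J_z,$$

where the real constant $c_2$ depends only on $h$ and the commutator. We set $\lambda=2\kappa/\sqrt N$, $Q=2J_y/(N\lambda)$ and $c_1=i[B[h],\Phi]$, and measure

$$Z=\exp\{i[Q+(c_1+2c_2)P]\}.$$

This is a product of identical single-qubit rotations, so single-qubit measurements suffice. The admixture of $P$ compensates the back-action, as in the variational readout of interferometers [20].

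We identify the symmetric states, quantized along $x$, with oscillator number states (the Holstein–Primakoff representation). For $N\to\infty$ at fixed $\kappa$, the operators $Q$ and $P$ converge on finite combinations of number states to a pair with $[Q,P]=i$. The initial state is their vacuum, with $\langle Q^2\rangle=1/(4\kappa^2)$. These finite combinations form a core for every quadrature, so bounded continuous functions of each quadrature converge strongly [21]. For $e^{-iPB[h]}$ we also use the spectral resolution of $B[h]$ and dominated convergence. In the limit,

$$U^\dagger QU=Q+B[h]-2c_2P,\qquad U^\dagger\Phi U=\Phi+c_1P,$$

and therefore

$$\langle Z\otimes W\rangle\to e^{-1/(8\kappa^2)}\left\langle e^{-i(\Phi-B[h])}\right\rangle .\tag{16}$$

Taking $\kappa\to\infty$ and optimizing $h$ reaches the limit (5).

### Spectral lines and bands

Let $\bar\mu$ be singular, and restrict $h$ to any half-line $t<t_0\le0$. Suppose that the corresponding $\epsilon_1$ is positive. The separation argument then gives a function $b$ with $\Delta>0$ that is integrable on this half-line. It has the form $b(t)=\int e^{-i\omega t}d\nu$ with a finite singular measure $\nu$.

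Being bounded, $b$ is also square integrable on the half-line. Its restriction, extended by zero, thus equals $\int e^{-i\omega t}k(\omega)\,d\omega$ for some $k\in L^2(\mathbb R)$. Division by $1-i\omega$ corresponds to convolution with the causal kernel $e^{-t}$. Hence the finite measure $(d\nu-k\,d\omega)/(1-i\omega)$ has a Fourier transform that vanishes for $t<t_0$. By the F. and M. Riesz theorem [22], every finite measure with this property is absolutely continuous. This forces $\nu=0$ and contradicts $\Delta>0$. Therefore $\epsilon_1=0$ and $C_1=1$.

To remove the register, consider $M$ unentangled probes, each formally coupled to $\lambda\Phi$. By Eq. (16) with $c_1=c_2=0$, we can fix $M$ and $\lambda$ so that the coherence is as close to one as desired. Since $t_0$ was arbitrary, we can successively choose predictors $h_1,\dots,h_M$ in disjoint intervals, with $\|h_l\|_\infty\le1/\lambda$ and arbitrarily small $\sigma(h_l)$. We run the $l$-th probe with $h_l$ and compensate the known linear phases. As $\hat h_l\to f$, the value $|\langle Z\otimes W\rangle|$ tends to that of the formal scheme. The intervals are disjoint and the measurement bases are fixed, so one qubit can serve in all $M$ rounds.

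For lower bounds on $\epsilon_N$, let $b$ be any real Schwartz function and put $\|b\|_S^2=\int|\hat b|^2S^{-1}d\omega/2\pi$. The Parseval identity and the Cauchy–Schwarz inequality give

$$\int_0^\tau b\,dt\le\sigma(h)\|b\|_S+\|h\|_\infty\int_{-\infty}^0|b|\,dt,$$

and so

$$\epsilon_N\ge\frac{\int_0^\tau b\,dt}{\|b\|_S+N\int_{-\infty}^0|b|\,dt}.\tag{17}$$

If $S$ is bounded away from zero on an interval, we take $\hat b$ smooth and supported in that interval and its mirror image. Because $f$ has only isolated zeros, we can arrange $\int_0^\tau b\,dt>0$. Then $\epsilon_N\ge c'/N$, and Eq. (4) gives $1-C_N\ge c/N^2$.

### Scaling with the number of probes

The exponent in Eq. (9) is a harmonic measure, as is usual in problems of analytic continuation [23]. On the strip $|\mathrm{Im}\,z|<a$, cut along the negative real axis, the function

$$u(z)=\frac2\pi\,\mathrm{Re}\arcsin e^{-\pi z/2a}$$

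is bounded and harmonic. It equals one on the cut and zero on the edges of the strip.

First let $a<1/(2\omega_c)$, so that $M_a^2=\int e^{2a|\omega|}d\mu$ is finite. Take $v$ from Eq. (13), normalized to $R=1$. The function $A(z)=\int_{z-\tau}^zb$ is analytic in the strip and bounded there by $\tau M_a$. On the cut it is bounded by $1/N$. The maximum principle for $\ln|A|$, applied at $A(\tau)=\Delta>\epsilon$, gives

$$\epsilon_N\le(\tau M_a)^{1-u(\tau)}N^{-u(\tau)}.\tag{18}$$

Next let $a>1/(2\omega_c)$, and define

$$G(z)=e^{-z^2/\tau^2}\cosh\left(\frac{2\ln N}{\pi}\arccos e^{-\pi z/2a}\right).$$

Since $\cosh$ is even, the second factor is analytic in the whole strip. Its modulus is at most $N$ there and at most one on the negative real axis. For real $t>0$, it is at least $N^{1-u(t)}/2$. Shifting the integration contour gives $|\hat G(\omega)|\le cNe^{-a|\omega|}$.

We choose an integer $k\ge s/2$ and set

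$$b(t)=\sum_{j=0}^k(-1)^j\binom kjG(t-j\tau),\qquad\hat b=(1-e^{i\omega\tau})^k\hat G .$$

The bound $S\ge c|\omega|^se^{-|\omega|/\omega_c}$ implies $\|b\|_S=O(N)$. Moreover, $\int_{-\infty}^0|b|\,dt=O(1)$. For any $0<\tau'<\tau$ and large $N$,

$$\int_0^\tau b\,dt=\int_0^\tau G\,dt+O(1)\ge c'N^{1-u(\tau')}.$$

Equation (17) now gives $\epsilon_N\ge c''N^{-u(\tau')}$. Letting $\tau'\to\tau$ and $a\to1/(2\omega_c)$ here and in Eq. (18) yields $\epsilon_N=N^{-\gamma+o(1)}$, which proves Eq. (9).

For a Gaussian or sharp cutoff, Eq. (18) holds for every $a$, and $u(\tau)\to1$ as $a\to\infty$. Together with $\epsilon_N\ge c'/N$, this gives $1-C_N=N^{-2+o(1)}$.

### Long-time plateau

Assume that $\mu$ is absolutely continuous and that $f_0=i/\omega$ belongs to $L^2(\mu)$, as for the phonon bath of Ref. [3]. Then $f=f_0-e^{i\omega\tau}f_0$, and the second term tends weakly to zero as $\tau\to\infty$ by the Riemann–Lebesgue lemma. Thus $\|f\|^2\to2\|f_0\|^2$ and $D=e^{-\|f_0\|^2}$.

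A matrix element of $W$ between fixed coherent states equals $e^{-\|f\|^2/2}$ times a weakly continuous function of $f$. For any outcome of a fixed protocol, with conditional state $\rho_x$, we therefore have

$$|q_x|\to\sqrt D\,\left|\mathrm{Tr}[\rho_xe^{-i\phi(f_0)}]\right|\le\sqrt D .$$

Conversely, for $h=-1$ on $[-T,0]$ we have $\hat h=f_0-e^{-i\omega T}f_0$, which tends weakly to $f_0$ as $T\to\infty$. Suitable convex combinations of these predictors converge in norm. Equation (6), with $\phi(f_0)$ in place of $\Phi$ and $m=N$, then gives plateaus arbitrarily close to or above $\sqrt D\cos[\pi/(N+2)]$. This proves Eq. (10).

### Heralded protocols

Let $\mathcal P\subset L^2(\mu)$ be the closed complex span of all $\hat h$ with $h$ supported in $[-T,0]$. We decompose $f=f_\parallel+f_\perp$ with respect to $\mathcal P$, so that $\|f_\perp\|=\sigma_c$. Every conditional state leaves the modes orthogonal to $\mathcal P$ in the vacuum. Hence

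$$q_x=e^{-\sigma_c^2/2}\,\mathrm{Tr}[\rho_xe^{-i\phi(f_\parallel)}],$$

which gives the upper bound in Eq. (11).

One probe, controlled by a register that is finally projected, can herald any nonzero finite combination of the vectors $e^{-iB[n]}\Omega$ with $n(t)\in\{0,1\}$. By fast switching, their closed span contains $e^{-ia^\dagger(\hat n)}\Omega$ for all step functions $0\le n\le1$. We take $n=\sum_ly_lh_l$, where the $h_l$ are indicators of intervals, and differentiate at $y_l=0^+$. This produces all vectors $a^\dagger(\hat h_1)\cdots a^\dagger(\hat h_k)\Omega$. The heralded states are therefore dense in the Fock space over $\mathcal P$; compare Ref. [24]. The unitary $e^{-i\phi(f_\parallel)}$ has approximate eigenvectors in this space, which proves Eq. (11).

In equilibrium, $d\mu(-\omega)=e^{-\beta\omega}d\mu(\omega)$ for $\omega>0$, with $0<\beta\le\infty$. If $v$ is orthogonal to $\mathcal P$, the function $\int e^{-i\omega t}v\,d\mu$ vanishes on $[-T,0]$. It is analytic for $-\beta/2<\mathrm{Im}\,t<0$ and continuous up to the real axis, so it vanishes identically. Hence $v=0$ and $\sigma_c=0$.

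To prove Eq. (12), take $v$ from Eq. (13) and let $\Psi_p$ be the normalized accepted part of $\Psi$. The unitary $Y=Z\otimes W$ has mean $C$ in this state and satisfies $[K,Y]=-\Delta Y$. Subtracting the means of $K$ and $Y$ inside the commutator and using the Cauchy–Schwarz inequality gives

$$\Delta^2C^2\le4\,\mathrm{Var}_p(K)\,(1-C^2),\tag{19}$$

where $\mathrm{Var}_p$ is the variance in $\Psi_p$.

Let $X$ be the difference of two independent samples of $K$ in the state $\Psi$. Equation (15) reads $\mathbb E\,e^{2yX}\le e^{y^2R^2}$. Setting $y=\zeta/(2R)$ and averaging over a standard normal $\zeta$, we obtain $\mathbb E\,e^{X^2/(2R^2)}\le\sqrt2$. The acceptance projector commutes with $K$, so conditioning both samples on acceptance increases this expectation by at most a factor $p^{-2}$. The conditional mean of $X^2$ is $2\,\mathrm{Var}_p(K)$, and Jensen's inequality yields

$$\mathrm{Var}_p(K)\le R^2\ln(\sqrt2/p^2).$$

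Inserting this into Eq. (19) and using $\Delta/R>\epsilon$ with $\epsilon\to\epsilon_N$ proves Eq. (12).
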